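\documentclass[leqno, a4paper, 12pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\cG{{\mathcal G}}
\newcommand\cK{{\mathcal K}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cY{{\mathcal Y}}
\newcommand\fh{{\mathfrak h}}

\newcommand\ad{{\rm ad}}
\newcommand\Aut{{\rm Aut}}
\newcommand\Br{{\rm Br}}
\newcommand\GL{{\rm GL}}
\newcommand\Isom{{\rm Isom}}
\newcommand\Ker{{\rm Ker}}
\newcommand\Lie{{\rm Lie}}
\newcommand\PGL{{\rm PGL}}
\newcommand\R{{\rm R}}
\newcommand\rig{/\!\!/}

\title{On gerbes and homogeneous spaces over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

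\begin{document}

\maketitle

\begin{abstract}
We show that over any field of dimension at most one, every algebraic
gerbe is neutral, and every homogeneous space under a unirational group
has a rational point, whatever its stabilizer. We also extend to
arbitrary fields the characterization of cohomological dimension
by norm groups of homogeneous spaces.
\end{abstract}

\section{Introduction}
\label{sec:int}

Let $X$ be a homogeneous space under an algebraic group $G$ over a field
$k$. A rational point of $X$ may be sought in two stages. One first looks
for a $G$-torsor that maps equivariantly to $X$, that is, for a point of
the gerbe $[X/G]$. One then looks for a point of this torsor. Assume that
$k$ has \emph{dimension at most $1$}, i.e., the Brauer groups of its
finite extensions vanish. If $k$ is perfect and $G$ is smooth, connected
and affine, then both stages succeed, by theorems of Grothendieck,
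Springer and Steinberg (see \cite[III.2]{Serre}, \cite{Springer},
\cite{Steinberg}, \cite{FSS}). Our first result removes the assumption
that $k$ is perfect:

\begin{theorem}\label{thm:one}
The following conditions are equivalent for a field $k$:

\smallskip\noindent
{\rm (i)} $k$ has dimension at most $1$.

\smallskip\noindent
{\rm (ii)} Every gerbe over $k$ has a rational point.

\smallskip\noindent
{\rm (iii)} Every homogeneous space under a unirational $k$-group has
a rational point.
\end{theorem}

Here the bands of gerbes and the stabilizers of homogeneous spaces
are arbitrary group schemes of finite type, and $k$ may have any degree
of imperfection. By a \emph{unirational group}, we mean a smooth
connected affine group that is a unirational variety over the separable
closure. Reductive groups and perfect groups are examples, and so is
every smooth connected affine group over a perfect field. Over imperfect
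fields, (iii) fails for general smooth connected affine groups
(Remark \ref{rem:wound}).

There is an analogue in every dimension. For a scheme or an algebraic
stack $X$ over a field $L$, denote by $N_q(X/L)$ the subgroup of the
Milnor $K$-group $K_q^M(L)$ generated by the norms from those finite
extensions $L'/L$ for which $X(L') \neq \emptyset$.

\begin{theorem}\label{thm:norms}
Let $k$ be a field, and $q \geq 0$ an integer. The following conditions
are equivalent:

\smallskip\noindent
{\rm (i)} Every finite extension of $k$ has separable cohomological
dimension at most $q+1$.

\smallskip\noindent
{\rm (ii)} $N_q(X/L) = K_q^M(L)$ for every finite extension $L/k$ and
every gerbe $X$ over $L$.

\smallskip\noindent
{\rm (iii)} $N_q(X/L) = K_q^M(L)$ for every finite extension $L/k$ and
every homogeneous space $X$ under a unirational $L$-group.
\end{theorem}

Condition (i) means that every finite extension $L$ of $k$ has
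$\ell$-cohomological dimension at most $q+1$ for all primes
$\ell \neq {\rm char}(k)$, and that Kato's group $H^{q+2}_p(L)$ vanishes
if ${\rm char}(k) = p > 0$.

For perfect fields, the equivalence of (i) and (iii) in Theorem
\ref{thm:norms} is the main theorem of Izquierdo and Lucchini Arteche
\cite{ILA}. Over imperfect fields, they obtain it only for torsors under
reductive groups; the corresponding case of Theorem \ref{thm:one} is due
to Borel and Springer \cite{BS}. Our proofs rely on both results.
Recently, Lourdeaux and Zidani \cite{LZ} proved that torsors under
unirational groups are trivial over possibly imperfect fields of
cohomological dimension at most $1$, and extended several related
results. Bands over imperfect fields are also studied by \DJ onlagi\'c
\cite{Donlagic}. To our knowledge, Theorem \ref{thm:one} is new for
non-smooth bands and stabilizers, and Theorem \ref{thm:norms} is new over
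imperfect fields beyond the case of reductive torsors.

Over a perfect field, one gets rid of a non-smooth stabilizer by
dividing out a Frobenius kernel. Over an imperfect field, rational
points do not lift along such a quotient, and infinitesimal bands must
be dealt with directly. The usual Frattini argument does not apply to
them, since the maximal tori of a restricted Lie algebra need not be
conjugate. We replace it with Lemma \ref{lem:height}, which uses no
classification of simple Lie algebras and holds in all positive
characteristics.

In Section \ref{sec:reduction}, we show that every gerbe has a subgerbe
with finite band. Section \ref{sec:finite} reduces the existence of points
on such gerbes to the same question for torsors under reductive groups,
and Section \ref{sec:torsors} does so for torsors under unirational
groups. Both theorems follow at the end of that section.
Section \ref{sec:applications} gathers further consequences, including
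a version of our results that holds over every field.

\section{Proof of the theorems: reduction to finite bands}
\label{sec:reduction}

We begin with some conventions. Given a field $k$, we choose an algebraic
closure $\bar k$, and denote by $k_s$ the separable closure in $\bar k$.
The letter $p$ stands for the characteristic when it is positive.
An \emph{algebraic group} is a group scheme of finite type over a field.
Reductive groups are connected. Torsors and cohomology are taken for the
fppf topology, and $\R$ denotes Weil restriction. A \emph{homogeneous
space} under $G$ is a $G$-scheme $X$ such that
$X_{\bar k} \cong G_{\bar k}/H$ for some subgroup scheme $H$, the
\emph{stabilizer}.

A \emph{gerbe} over $k$ is an algebraic stack $\cG$ of finite type such
that $\cG_{\bar k} \cong BH$ for some algebraic $\bar k$-group $H$.
We call $H$ the \emph{band} of $\cG$. A \emph{subgerbe} is a gerbe
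equipped with a representable morphism to $\cG$; its band is a subgroup
of $H$. If $X$ is a homogeneous space under $G$, then $[X/G]$ is a gerbe
with band the stabilizer. We refer to \cite{Giraud} for generalities,
and will use the following three constructions.

\smallskip\noindent
\emph{Quotients.} Let $N$ be a subgroup of $H$ that comes from a closed
subgroup of the inertia stack of $\cG$. This holds for subgroups defined
compatibly with isomorphisms and base change, such as the center, the
neutral component and the Frobenius kernels. Rigidification yields a
gerbe $\cG \rig N$ with band $H/N$, and a morphism $\cG \to \cG \rig N$
whose fibers are gerbes with band $N$ (see \cite[App.~A]{AOV}).

\smallskip\noindent
\emph{Orbits.} Let $\cY \to \cG$ be a representable morphism whose
geometric fiber is $H$-isomorphic to $H/H'$. Then $\cY$ is a subgerbe with
band $H'$.

\smallskip\noindent
\emph{Lifts.} Given a faithfully flat homomorphism of algebraic groups
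$\tilde G \to G$ and a $G$-torsor $E$, the lifts of $E$ to a
$\tilde G$-torsor form a gerbe, namely $[E/\tilde G]$.

\smallskip

For smooth bands over a perfect field, the next result is due to Springer
\cite[Thm.~3.4]{Springer}. The proof below carries over to gerbes the
reductions and the torsion argument used by Brion \cite{Brion} for
extensions of algebraic groups with finite quotient.

\begin{theorem}\label{thm:finite}
Every gerbe over a field has a subgerbe with finite band.
\end{theorem}

\begin{proof}
Let $\cG$ be a gerbe with band $H$, where $\dim(H) > 0$. It suffices to
find a subgerbe whose band has smaller dimension. If some quotient
$\cG \rig N$ has such a subgerbe, then so has $\cG$, by pulling back.
Thus, we may replace $\cG$ with any quotient whose band has positive
dimension.

Dividing by a Frobenius kernel, we may assume that $H$ is \emph{smooth}
(see \cite[VIIA.8.3]{SGA3}). We now reduce to the case where $H^0$ is
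\emph{commutative}. If it is not, we divide by its center; this makes
$H^0$ affine (see \cite[III.3.8]{DG}), and still of positive dimension.
Let $T$ be a maximal torus of $H^0$. The stack of pairs consisting of an
object $x$ of $\cG$ and a maximal torus of $\Aut(x)^0$ has geometric fiber
$H/N_H(T)$, and hence is a subgerbe with band $N_H(T)$. If $T$ is not
normal in $H^0$, this band has smaller dimension and we are done.
Otherwise $H^0$ is nilpotent, and we divide by its derived subgroup.

So $C := H^0$ is smooth, connected, commutative and nontrivial.
In characteristic $p$, we divide by $pC$ if $pC \neq C$. We are left
with two cases: either multiplication by every positive integer is an
isogeny of $C$, or $pC = 0$.

The gerbe $\cQ := \cG \rig C$ has a finite \'etale band. Thus, its
\'etale topos is that of discrete $\Pi$-sets for a profinite group $\Pi$,
an extension of the absolute Galois group of $k$ by $\pi_0(H)$.
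Since $C$ is commutative, it descends to a smooth group over $\cQ$,
that we still denote by $C$. The morphism $\cG \to \cQ$ is a gerbe
banded by $C$, with class
\[ \gamma \in H^2(\cQ, C) = H^2(\Pi, C(k_s)). \]
As $\Pi$ is profinite, we have $n \gamma = 0$ for some $n \geq 1$.

We claim that $\gamma$ comes from $H^2(\cQ, A)$ for some finite subgroup
$A \subset C$ over $\cQ$. In the first case, we take $A = C[n]$ and use the
exact sequence $0 \to C[n] \to C \to C \to 0$. In the second case, we
represent $\gamma$ by a continuous cocycle. It takes finitely many values,
and each of them has a finite $\Pi$-orbit. Since $pC = 0$, these orbits
generate a finite submodule of $C(k_s)$, which defines the desired
(\'etale) subgroup $A$.

By the claim, there is a gerbe over $\cQ$ banded by $A$ whose pushout is
$\cG$. This is a subgerbe of $\cG$ with finite band.
\end{proof}

\section{Proof of the theorems: finite bands}
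\label{sec:finite}

To treat both theorems at once, we isolate the formal properties that are
needed. Let $\cK$ be the class of finite extensions of $k$, or the class
of finitely generated field extensions of $k$. Assume that certain
algebraic stacks of finite type over the fields $L \in \cK$ are declared
\emph{good}, in such a way that the following hold:

\smallskip\noindent
(G1) A stack over $L$ having an $L$-point is good.

\smallskip\noindent
(G2) Let $X$ and $Y$ be stacks over $L$, where $Y$ is good.
If $X_{L'}$ is good for every extension $L'/L$ in $\cK$ such that
$Y(L') \neq \emptyset$, then $X$ is good.

\smallskip\noindent
(G3) Every torsor under a reductive $L$-group is good.

\smallskip

By (G2), when proving that $X$ is good, we may assume after a field
extension that any given good stack has a rational point. We will do so
freely, all inductions being carried out over all fields of $\cK$
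simultaneously. In particular, a stack that receives a morphism from
a good stack is good. Also, a stack is good if it has a morphism to a
good stack with good fibers.

\begin{lemma}\label{lem:commutative}
Every gerbe with finite commutative band is good.
\end{lemma}

\begin{proof}
Such a gerbe $\cG$ over $L$ is given by a class $\gamma \in H^2(L,C)$,
where $C$ is a finite commutative $L$-group. There is an exact sequence
\[ 0 \longrightarrow M \longrightarrow C \longrightarrow U
\longrightarrow 0, \]
where $M$ is of multiplicative type and $U$ is unipotent
(see \cite[IV.3.1.1]{DG}). In characteristic $0$, the group $U$ is trivial.
In characteristic $p$, it is an iterated extension of copies of
$\alpha_p$ and of an \'etale $p$-group. We have $H^2(L,\alpha_p) = 0$,
since $\bG_a$ has no higher cohomology. Moreover, the absolute Galois
group of $L$ has $p$-cohomological dimension at most $1$
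(see \cite[II.2.2]{Serre}). Thus, $H^2(L,U) = 0$, and we may assume that
$C = M$.

Writing the character module of $M$ as a quotient of a permutation
lattice, we obtain an exact sequence
\[ 1 \longrightarrow M \longrightarrow P \longrightarrow T
\longrightarrow 1, \qquad P = \prod_i \R_{L_i/L}(\bG_m), \]
where $T$ is a torus and the $L_i/L$ are finite separable extensions.
The image of $\gamma$ in $H^2(L,P) = \bigoplus_i \Br(L_i)$ is represented
by central simple algebras $A_i$, of degrees $n_i$. The scheme
$\prod_i \R_{L_i/L} \Isom({\rm M}_{n_i}, A_i)$ is a torsor under the
reductive group $\prod_i \R_{L_i/L}(\PGL_{n_i})$, and hence is good. Over
any field where it has a point, the image of $\gamma$ vanishes. So the
pushout $\cG_P$ of $\cG$ along $M \to P$ is good. Finally, the fibers of
$\cG \to \cG_P$ are torsors under $T$, which are good by (G3).
\end{proof}

Recall that an algebraic group in characteristic $p$ has
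\emph{height at most $1$} if it is killed by the relative Frobenius
morphism. Such a group $H$ is determined by its restricted Lie algebra
$\fh$, and has order $p^{\dim(\fh)}$ (see \cite[II.7]{DG}). The following
lemma is the main step of this article.

\begin{lemma}\label{lem:height}
Let $\cG$ be a gerbe over a field $L$ of characteristic $p$. Assume that
its band $H$ is nontrivial, of height at most $1$, and has trivial center.
Then $\cG$ has a subgerbe whose band is a proper subgroup of $H$.
\end{lemma}

\begin{proof}
For an $L$-algebra $S$ and an object $x \in \cG(S)$, consider the
restricted Lie algebra $\fh_x := \Lie \, \Aut(x)$, and its pullback
$\fh_x^{(p)}$ under the Frobenius endomorphism of $S$. The natural map
\[ \fh_x \longrightarrow \fh_x^{(p)}, \qquad
y \longmapsto y^{(p)} := y \otimes 1 \]
is additive, compatible with the bracket and the $p$th power map $[p]$,
and satisfies $(cy)^{(p)} = c^p \, y^{(p)}$ for $c \in S$. The group
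$\Aut(x)$ acts on $\fh_x^{(p)}$ through its relative Frobenius morphism,
that is, trivially. By descent, there is a restricted Lie algebra $\fh_0$
\emph{over $L$} together with isomorphisms
\[ \fh_x^{(p)} \cong \fh_0 \otimes_L S, \]
functorial in $x$.

The center of $\fh := \Lie(H)$ is zero, since it is the Lie algebra of
a central subgroup of $H$. As $\fh_0 \otimes_L \bar L$ is semilinearly
isomorphic to $\fh$, it follows that $\fh_0$ is nonzero with zero center.
By Engel's theorem, there exists $a \in \fh_0$ such that $\ad(a)$ is not
nilpotent. The elements $a, a^{[p]}, a^{[p]^2}, \ldots$ are linearly
dependent. Thus, one of them, say $b$, satisfies a relation $P(b) = 0$,
where
\[ P(y) = \sum_{i=0}^m c_i \, y^{[p]^i}, \qquad c_i \in L, \quad
c_0 \neq 0. \]
Put $s := b^{[p]}$. Then $\ad(s)$ is a power of $\ad(a)$, and hence is
nonzero. Applying $[p]$ to the relation $P(b) = 0$, whose terms commute,
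we obtain
\begin{equation}\label{eqn:s}
\sum_{i=0}^m c_i^p \, s^{[p]^i} = 0.
\end{equation}

Let $\cY$ be the stack of pairs $(x,y)$, where $x$ is an object of $\cG$
and $y \in \fh_x$ satisfies
\[ y^{(p)} = s, \qquad P(y) = 0. \]
The projection $\cY \to \cG$ is representable. Its geometric fiber is a
closed subscheme $Y$ of the affine space $\fh$, stable under the adjoint
action of $H$. We show that $Y$ is a single orbit.

Since $\bar L$ is perfect, there is a unique $y_0 \in \fh$ such that
$y_0^{(p)} = s$. By (\ref{eqn:s}), we have $P(y_0)^{(p)} = 0$, so that
$y_0 \in Y(\bar L)$. Moreover, if $z_1, \ldots, z_d$ are affine coordinates
on $\fh$ centered at $y_0$, then the equation $y^{(p)} = s$ reads
$z_1^p = \cdots = z_d^p = 0$. Therefore, $Y$ is finite and local,
of length at most $p^r$, where $r$ is the dimension of its tangent space
at $y_0$.

To compute $r$, put $\delta := \ad(y_0)$; this is a nonzero endomorphism
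of $\fh$. For $v \in \fh$ and $\varepsilon^2 = 0$, Jacobson's formula yields
\[ (y_0 + \varepsilon v)^{[p]^i} =
y_0^{[p]^i} + \varepsilon \, \delta^{p^i - 1}(v). \]
So the tangent space is the kernel of $Q(\delta)$, where
$Q(t) := \sum_i c_i \, t^{p^i - 1}$. Now
$\delta \, Q(\delta) = \ad(P(y_0)) = 0$ and $Q(0) = c_0 \neq 0$. Thus,
$\fh = \Ker(\delta) \oplus \Ker \, Q(\delta)$, and $r$ is the rank of $\delta$.

The stabilizer $H'$ of $y_0$ in $H$ has height at most $1$, and its Lie
algebra is $\Ker(\delta)$. So $H/H'$ has length $p^r$, and the closed
immersion $H/H' \to Y$ given by the orbit map is an isomorphism.
It follows that $\cY$ is a subgerbe with band $H'$. Since $r > 0$,
we have $H' \neq H$.
\end{proof}

\begin{remark}\label{rem:height}
The element $y_0$ is in general not defined over $L$; only its orbit is.
For example, let $p > 2$, and let $\cG$ be the gerbe of lifts of a
$\PGL_2$-torsor along the Frobenius morphism of $\PGL_2$. Then $\fh_0$ is
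the Lie algebra of pure elements of the corresponding quaternion algebra,
and the band of $\cY$ is $\mu_p$.
\end{remark}

\begin{proposition}\label{prop:gerbes}
Every gerbe is good.
\end{proposition}

\begin{proof}
In view of Theorem \ref{thm:finite}, we may assume that the band $H$ of
our gerbe $\cG$ is finite. We argue by induction on its order. By Lemma
\ref{lem:commutative}, we may also assume that $H$ is not commutative.

Let $N$ be the center of $H$, its neutral component, or (in characteristic
$p$) its first Frobenius kernel. If $1 \neq N \neq H$, then both
$\cG \rig N$ and the fibers of $\cG \to \cG \rig N$ are good by induction,
and hence so is $\cG$. Thus, we may assume that $H$ has trivial center,
and is either \'etale or of height at most $1$.

If $H$ is \'etale, then it is not nilpotent, and so has a non-normal Sylow
$\ell$-subgroup $H_\ell$ for some prime $\ell$. The pairs consisting of an
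object of $\cG$ and a Sylow $\ell$-subgroup of its automorphism group form
a subgerbe with band $N_H(H_\ell) \neq H$. If $H$ has height at most $1$,
then Lemma \ref{lem:height} provides a subgerbe with smaller band.
In either case, this subgerbe is good by induction, and so is $\cG$.
\end{proof}

\section{Proof of the theorems: torsors under unirational groups}
\label{sec:torsors}

We keep the setting of Section \ref{sec:finite}. Unirational groups are
clearly stable under field extensions, quotients, and twisting by torsors
under smooth groups. The derived subgroup of a unirational group $G$ is
unirational too, as it is the image of a power of $G \times G$ under a
product of commutators.

\begin{lemma}\label{lem:cartan}
Let $G$ be a unirational $L$-group, and $T$ a maximal torus. Then the
Cartan subgroup $Z_G(T)$ is unirational.
\end{lemma}

\begin{proof}
We may assume that $L$ is separably closed. Choose a cocharacter $\lambda$
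of $T$ with centralizer $Z_G(T)$. The multiplication
$U_G(-\lambda) \times Z_G(T) \times U_G(\lambda) \to G$ is an open immersion
by \cite[Prop.~2.1.8]{CGP}. This yields a dominant rational map from $G$
to $Z_G(T)$.
\end{proof}

\begin{lemma}\label{lem:jacobian}
Every torsor under a commutative unirational group is good.
\end{lemma}

\begin{proof}
Let $G$ be such a group over $L$. We first construct a surjective
homomorphism $\R_{D/L}(\bG_m) \to G$, where $D$ is a finite $L$-scheme.

Over $L_s$, there is a dominant morphism from an open subset of an affine
space to $G$, which sends some rational point $v$ to the neutral element.
The images of the rational lines through $v$ have a dense union. Thus,
finitely many of them generate $G$; they are defined over a finite
separable extension $L'/L$. By Rosenlicht's theorem (see
\cite[Chap.~V]{Serre-II} and \cite[10.3]{BLR}), each of these pointed
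rational maps from $\bP^1$ to $G_{L'}$ factors through a homomorphism
from a generalized Jacobian of $\bP^1$. The latter has the form
$\R_{D_j/L'}(\bG_m)/\bG_m$, where $D_j \subset \bP^1_{L'}$ is finite.
Taking for $D$ the disjoint union of the $D_j$, we obtain a surjection
$\R_{D/L'}(\bG_m) \to G_{L'}$. It remains to apply $\R_{L'/L}$ and to compose
with the norm $\R_{L'/L}(G_{L'}) \to G$. Both operations preserve
surjectivity, as $L'/L$ is separable.

Now let $E$ be a $G$-torsor. Its gerbe of lifts to $\R_{D/L}(\bG_m)$ is good
by Proposition \ref{prop:gerbes}. So we may assume that $E$ lifts.
But every torsor under $\R_{D/L}(\bG_m)$ over a field is trivial, since
finite schemes have trivial Picard groups.
\end{proof}

We will need two results on maximal tori. The first one is a consequence
of Grothendieck's theorem on their existence (see \cite[XIV.1.1]{SGA3}),
applied to the automorphism group of a torsor: \emph{if $H$ is a smooth
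connected affine group with a maximal torus $T$, then every $H$-torsor
is induced from an $N_H(T)$-torsor}.

For the second one, let $G$ be a smooth connected affine $L$-group with
a maximal torus $T$. Denote by $\Phi$ the root system of
$G_{\bar L}/R_u(G_{\bar L})$ relative to $T$; its Weyl group is
$N_G(T)/Z_G(T)$. A \emph{Levi subgroup} of $G$ is a reductive $L$-subgroup
that maps isomorphically onto $G_{\bar L}/R_u(G_{\bar L})$ over $\bar L$.
Assume that $G$ is pseudo-reductive and $T$ is split, and let $\Delta$
be a basis of $\Phi$. For $a \in \Delta$, the root group $U_a$ is a vector
group, with a unique linear structure compatible with the action of $T$.
Moreover, \emph{given a line in each $U_a$, there is a unique Levi subgroup
of $G$ containing $T$ and these lines}
(see \cite[Lem.~2.3.8, Thm.~3.4.6]{CGP}).

As in \cite{LZ}, the next proof goes through perfect groups and then
pseudo-reductive ones. Proposition \ref{prop:gerbes} allows us to dispense
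with the structure theory of wound unipotent groups.

\begin{proposition}\label{prop:torsors}
Every torsor under a unirational group is good.
\end{proposition}

\begin{proof}
Let $G$ be a unirational $L$-group, and $E$ a $G$-torsor. We argue by
induction on $\dim(G)$. By Lemma \ref{lem:jacobian}, we may assume that
$G$ is not commutative. If the derived subgroup $D(G)$ differs from $G$,
then $E/D(G)$ and the fibers of $E \to E/D(G)$ are good by induction,
and hence so is $E$. Thus, we may assume that $G$ is \emph{perfect}.

Choose a maximal torus $T$, and put $C := Z_G(T)$, $N := N_G(T)$ and
$W := N/C$. Since $C$ is nilpotent, $\dim(C) < \dim(G)$. By Lemma
\ref{lem:cartan} and the induction assumption, \emph{torsors under $C$ are
good, as are those under its twists by $N$-torsors}.

\smallskip

\emph{First case: $G$ is not pseudo-reductive.} Then $G$ has a nontrivial
smooth connected unipotent normal subgroup $U$. The torsor $E/U$ is good
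by induction, so we may assume that it is trivial. Then $E$ is induced
from a $U$-torsor, and hence from a torsor under $H := T \ltimes U$.
The latter torsor is induced from $N_H(T) = Z_H(T)$, a subgroup of $C$.
Thus, $E$ is induced from a $C$-torsor, and therefore is good.

\smallskip

\emph{Second case: $G$ is pseudo-reductive, and $\Phi$ has a Galois-stable
basis $\Delta$.} Let $a \in \Delta$, with field of definition $L_a$.
The root group $U_a \subset G_{L_s}$ descends to $L_a$, and so does its
linear structure, by uniqueness. Hence $U_a$ contains a line defined over
$L_a$. Choosing such a line for one root in each Galois orbit, and taking
conjugates, we obtain a Galois-stable family of lines in the $U_a$,
$a \in \Delta$. The corresponding Levi subgroup of $G_{L_s}$ descends
to a Levi subgroup $G_0 \subset G$ containing $T$. Put $N_0 := N_{G_0}(T)$;
then $N_0/T = W$.

The torsor $E$ is induced from an $N$-torsor $F$. By Proposition
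\ref{prop:gerbes}, we may assume that the $W$-torsor $F/C$ lifts to an
$N_0$-torsor $F_0$. The isomorphisms of $N$-torsors
$F_0 \times^{N_0} N \to F$ that induce the given isomorphism
$F_0/T \to F/C$ form a torsor under the twist of $C$ by $F$. As this torsor
is good, we may assume that such an isomorphism exists. Then $E$ is induced
from a $G_0$-torsor, which is good by (G3).

\smallskip

\emph{General case.} The bases of $\Phi$ form a $W$-torsor $B$. Using
Proposition \ref{prop:gerbes} once more, we may assume that $B$ lifts to an
$N$-torsor $F$. Let $E' := F \times^N G$, and let $G'$ be the automorphism
group of this $G$-torsor. Then $G'$ is the twist of $G$ by $F$, and contains
the twist $T'$ of $T$ as a maximal torus. The scheme of bases of the
root system of $(G',T')$ is $(B \times B)/W$, which has a rational point
given by the diagonal. So, over $L$ and over each of its extensions in
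$\cK$, the group $G'$ falls under one of the first two cases.
In particular, the $G'$-torsors $\Isom(E',E)$ and $\Isom(E',G)$ are good,
and remain so after such extensions. Over any field where both have
a point, $E$ is trivial. Thus, $E$ is good.
\end{proof}

\begin{corollary}\label{cor:good}
Every homogeneous space under a unirational group is good.
\end{corollary}

\begin{proof}
Let $X$ be homogeneous under such a group $G$. By Proposition
\ref{prop:gerbes}, we may assume that $[X/G]$ has a rational point.
Then $X$ receives a morphism from a $G$-torsor, which is good by
Proposition \ref{prop:torsors}.
\end{proof}

\medskip
\noindent
{\sc Proof of Theorem \ref{thm:one}}.

Assume (i). Take for $\cK$ the class of finite extensions of $k$, and call
a stack good if it has a rational point. Then (G1) and (G2) are obvious.
Also, (G3) is the theorem of Steinberg, Borel and Springer: torsors under
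reductive groups are trivial over any field of dimension at most $1$
(see \cite[8.6]{BS}). So Proposition \ref{prop:gerbes} and Corollary
\ref{cor:good} yield (ii) and (iii).

Conversely, let $A$ be a central simple algebra of degree $n$ over a finite
extension $L$ of $k$. Then $E := \R_{L/k} \Isom({\rm M}_n, A)$ is a torsor
under the rational group $\R_{L/k}(\PGL_n)$, and is trivial if and only if
$A$ is split. Thus, (iii) implies (i). If (ii) holds, then $E$ lifts to a
torsor under $\R_{L/k}(\GL_n)$, and hence is trivial by Hilbert's Theorem 90.
So (ii) implies (i) as well. \qed

\medskip
\noindent
{\sc Proof of Theorem \ref{thm:norms}}.

Assume (i). With the same class $\cK$, call a stack $X$ over $L$ good if
$N_q(X/L) = K_q^M(L)$. Then (G1) is obvious, and (G2) follows from the
transitivity of norms. Moreover, \cite[Thm.~4.1]{ILA} states that (i)
implies (G3), whether $k$ is perfect or not. This yields (ii) and (iii)
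as above.

Conversely, each of (ii) and (iii) implies that $N_q(X/L) = K_q^M(L)$ for
every Severi--Brauer variety $X$ over a finite extension $L$ of $k$. Indeed,
$X$ is homogeneous under a reductive group, and has points over the same
fields as the $\bG_m$-gerbe given by its Brauer class. By
\cite[Prop.~3.2~(ii)]{ILA}, applied to each finite extension of $k$, this
property implies (i). \qed

\begin{remark}\label{rem:wound}
The unirationality assumption cannot simply be dropped, as shown by the
following classical example. Let $k = k_0((t))$, where $k_0$ is
algebraically closed of characteristic $p > 2$; then $k$ has dimension $1$.
The equation $y^p - y - t z^p = 0$ defines a smooth connected subgroup of
$\bG_a^2$, and $y^p - y - t z^p = t^{-1}$ defines a torsor under it.
For $y, z \in k$, the valuation of the left-hand side is either nonnegative,
or congruent to $0$ or $1$ modulo $p$. So this torsor has no rational point.
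\end{remark}

\section{Some applications}
\label{sec:applications}

We start with two statements that hold over every field. The first one says
that reductive torsors suffice to split all gerbes and all homogeneous
spaces considered above.

\begin{theorem}\label{thm:tower}
Let $X$ be a gerbe, or a homogeneous space under a unirational group,
over an arbitrary field $k$. Then there is a tower of fields
\[ k = k_0 \subset k_1 \subset \cdots \subset k_n \]
such that $X(k_n) \neq \emptyset$, and each $k_{i+1}$ is the function
field of a torsor under a reductive $k_i$-group.
\end{theorem}

\begin{proof}
Take for $\cK$ the class of finitely generated extensions of $k$. Call a
stack over $L$ good if it has a point over the top of such a tower starting
at $L$. Then (G1) is obvious, (G2) follows by concatenating towers, and (G3)
by taking the generic point. Proposition \ref{prop:gerbes} and Corollary
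\ref{cor:good} now apply.
\end{proof}

\begin{corollary}\label{cor:stabilizer}
Let $X$ be a homogeneous space under an algebraic group $G$ over any field.
Then there is an equivariant morphism $X' \to X$, where $X'$ is a homogeneous
space under $G$ with finite stabilizer.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:finite}, the gerbe $[X/G]$ has a subgerbe $\cG'$ with
finite band. The fiber product $X' := X \times_{[X/G]} \cG'$ is an algebraic
space with a $G$-action, such that $[X'/G] = \cG'$. Thus, $X'_{\bar k}$ is the
quotient of $G_{\bar k}$ by a finite subgroup. As this quotient is
quasi-projective, $X'$ is a scheme by descent.
\end{proof}

Next, we spell out some consequences of Theorem \ref{thm:one}. They apply
to all $C_1$ fields, for example to function fields of curves over
algebraically closed fields of any characteristic.

\begin{corollary}\label{cor:one}
Let $k$ be a field of dimension at most $1$.

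\smallskip\noindent
{\rm (i)} For any algebraic $k$-group $G$ and any normal subgroup scheme $N$,
the map $H^1(k,G) \to H^1(k,G/N)$ is surjective.

\smallskip\noindent
{\rm (ii)} Every homogeneous space under an algebraic $k$-group $G$ receives
an equivariant morphism from a $G$-torsor.

\smallskip\noindent
{\rm (iii)} Every Tannakian category over $k$ that has a tensor generator
is neutral.
\end{corollary}

\begin{proof}
We apply Theorem \ref{thm:one} (ii) to the gerbe of lifts of a
$G/N$-torsor, to the quotient stack of the homogeneous space, and to the
gerbe of fiber functors. The latter is algebraic of finite type when there
is a tensor generator (see \cite{Deligne}).
\end{proof}

Finally, Theorem \ref{thm:norms} with $q = 1$ yields:

\begin{corollary}\label{cor:two}
Let $k$ be a global or local field of characteristic $p$, or the function
field of a surface over an algebraically closed field. Let $X$ be a
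homogeneous space under a unirational $k$-group. Then $k^\times$ is generated
by the norms from the finite extensions over which $X$ has a point.
\end{corollary}

\begin{proof}
Every finite extension $L$ of $k$ has $\ell$-cohomological dimension at most
$2$ for $\ell \neq {\rm char}(k)$. It remains to check that $H^3_p(L) = 0$ in
characteristic $p$. For a global or local field, this holds since
$\Omega^2_L = 0$. In the remaining case, $L$ is a $C_2$ field, so that reduced
norms are surjective over its finite extensions. Therefore,
$N_1(Y/L') = L'^\times$ for every Severi--Brauer variety $Y$ over such an
extension $L'$, and we conclude by \cite[Prop.~3.2~(ii)]{ILA}.
\end{proof}

\end{document}
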